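\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newtheorem*{mexample}{Example}
\numberwithin{equation}{section}

\newcommand{\Ss}{{\mathcal S}}
\newcommand{\gtm}{{\mathfrak m}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\qf}{\operatorname{qf}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\trd}{\operatorname{tr\,deg}}
\newcommand{\veps}{\varepsilon}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1.} {\em #2}}

\begin{document}

\title[Homomorphisms of rings of semialgebraic functions]{A normal form for the homomorphisms\\ of rings of semialgebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an arbitrary semialgebraic set over a real closed field $R$. We classify the homomorphisms into a field of the ring $\Ss(M)$ of continuous semialgebraic functions on $M$ and of its subring of bounded functions. Each of them is an evaluation followed by the residue map of a convex valuation ring, and it has a unique reduced expression of this kind. The same holds in every o-minimal expansion of $R$. In the semialgebraic case we determine all valued fields that occur, and we represent every homomorphism by a point over a Hahn field of optimal rank. Fernando's Substitution Theorem for non locally closed sets turns out to be false as stated. We prove that it holds for $M$ and a real closed extension $F$ of $R$ if and only if $F$ is archimedean over $R$ or the points of $M$ of local dimension $\geq3$ form a locally closed set.
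\end{abstract}

\maketitle

\section*{Introduction and statements of the main results}

A substitution theorem describes the homomorphisms of a ring of functions in terms of points. The model in Real Algebra is Efroymson's theorem \cite{e}: the homomorphisms from the algebra of Nash functions on a Nash manifold into a real closed field are evaluations. We consider this problem for continuous semialgebraic functions.

Let $R\subset F$ be real closed fields and $M\subset R^n$ a non-empty semialgebraic set. We write $\Ss(M)$ for the ring of continuous semialgebraic functions $M\to R$, $\Ss^*(M)$ for the subring of bounded ones, and $\Ss^\diamond(M)$ for either of them. The extension of $M$ to $F$ is $M_F$, and the extension of a function $f$ is again called $f$. For a closed semialgebraic subset $Z$ of $M$ we put
$$
I(Z):=\{f\in\Ss^*(M):\ f|_Z=0\}.
$$
The \emph{core} of an $R$-homomorphism $\varphi:\Ss^\diamond(M)\to F$ is the point of $F^n$ formed by the images of the coordinate functions (for $\Ss^*(M)$ this requires $M$ to be bounded).

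\subsection*{Earlier work}
If $M$ is locally closed, every $R$-homomorphism $\Ss(M)\to F$ is the evaluation at its core, see \cite{cc} and \cite[Lemmas 1 and 1.1]{f1}. For general $M$ the residue fields of $\Ss^\diamond(M)$ are real closed and of finite transcendence degree over $R$ \cite{fg1}, and \cite[Theorem 4]{f1} recovers a homomorphism from its kernel and a point of a compactification that depends on this kernel. Chains of prime ideals and fibers of spectral maps are studied in \cite{f2,f3}, the functions that extend to a neighborhood of $M$ in \cite{bfg}, and spectra of rings of definable functions in \cite{t}. Fernando and Gamboa \cite{fg2} obtain homomorphisms $\Ss^*(M)\to{\mathbb R}$ by evaluating at a formal path and taking the constant term, and they show that in general there are others.

The description of all homomorphisms of $\Ss(M)$ proposed by Fernando in \cite{f1} is the following. A point is \emph{adjacent} to a semialgebraic set $N$ if it lies in the extension of every locally closed semialgebraic set containing $N$. The set $N$ is \emph{appropriately embedded} if it is bounded and, for all $q\in\cl(N)\setminus N$, the germ $N_q$ is semialgebraically connected and $\dim(\cl(N)_q\setminus N_q)=\dim(N_q)-1$. Let us say that $\varphi:\Ss(M)\to F$ has a \emph{core factorization} if $\varphi(f)=\psi_p(f\circ h)$ for all $f$, where
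\begin{itemize}
\item $h$ is a semialgebraic homeomorphism of an appropriately embedded set $N$ onto a closed subset of $M$,
\item $p$ is adjacent to $N$, and either $p\in N_F$ or $\trd_RR(p)=\dim(N_{F,p})-1$,
\item $\psi_p$ is the only $R$-homomorphism $\Ss(N)\to F$ with core $p$.
\end{itemize}
Then \cite[Theorem 2]{f1} asserts that every $R$-homomorphism $\Ss(M)\to F$ has a core factorization. (We refer throughout to the arXiv version of \cite{f1}.) This assertion is false. The set used below is, up to a linear change of coordinates, that of \cite[Example 2.2]{f1}.

\begin{mexample}
Let $F$ be the real closure of $R(\veps)$, where $\veps$ is a positive infinitesimal, and let $M:=\{x>0,\,y>0\}\cup\{(0,0,0)\}\subset R^3$. Every $f\in\Ss(M)$ is bounded near the origin, so
$$
\varphi(f):=\lim_{x\to0^+}\ \lim_{y\to0^+}f(x,y,\veps)\qquad\text{(limits in $F$)}
$$
defines an $R$-homomorphism $\Ss(M)\to F$. Its core $(0,0,\veps)$ is not in $M_F$.

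\emph{For each semialgebraic $Z\subset M$ of dimension $\leq2$ there is $f\in\Ss(M)$ with $f|_Z=0$ and $\varphi(f)\neq0$.} Indeed, $Z$ lies in the zero set of a polynomial $P=\sum_{(i,j)\in E}c_{ij}(z)x^iy^j$ with $E\neq\varnothing$ and all $c_{ij}\in R[z]\setminus\{0\}$. Put $f:=zP/\sum_{(i,j)\in E}x^iy^j$ and $f(0):=0$. This function is continuous, since $|f|\leq|z|\max|c_{ij}(z)|$. Moreover $\varphi(f)=\veps c_{ij}(\veps)\neq0$, where $(i,j)\in E$ is found by minimizing first $j$ and then $i$.

Suppose that $\varphi$ has a core factorization. Then $p\notin N_F$, and $\dim(N_{F,p})\leq2$ because $\trd_RF=1$. Thus $p\in U_F$, where $U$ is the open semialgebraic set of points of the ambient space at which $N$ has local dimension $\leq2$. Let $g$ be a continuous semialgebraic function on that space whose zero set is the complement of $U$. Then $\psi_p(g|_N)=g(p)\neq0$, see \eqref{core}. The set $Z:=h(N\cap U)$ has dimension $\leq2$. If $f|_Z=0$, then $g|_N\cdot(f\circ h)=0$, and so $\varphi(f)=0$. This is a contradiction.\qed
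\end{mexample}

The gap in \cite{f1} occurs in step (4.3.5), where a function $A_2h-A_1$ that is only known to belong to $\ker\varphi$ is taken to vanish along an auxiliary path.

\subsection*{Reduced pairs}
Let $\widetilde M$ be the set of ultrafilters of semialgebraic subsets of $M$, that is, the constructible set of the real spectrum associated with $M$ \cite[\S7.2]{bcr}. Each $\alpha\in\widetilde M$ comes with a real closed field $K_\alpha$ and a point $a_\alpha\in M_{K_\alpha}$ such that $K_\alpha$ is the real closure of $R(a_\alpha)$ and $\alpha=\{Y:\,a_\alpha\in Y_{K_\alpha}\}$.

\emph{All convex subrings are assumed to contain $R$.} A convex subring $V$ of a real closed field is a valuation ring. We denote by $\gtm_V$ its maximal ideal, by $\lambda_V:V\to\kappa(V)$ the map onto its (real closed) residue field, and by $\Gamma(V)$ its value group.

A convex subring $W$ of $K_\alpha$ is \emph{inner} if $a_\alpha\in W^n$ and $\lambda_W(a_\alpha)\in M_{\kappa(W)}$. For instance, $K_\alpha$ is inner. Given a convex subring $V$ of $K_\alpha$, the pair $(\alpha,V)$ is \emph{reduced} if $K_\alpha$ is the only inner ring that contains $V$.

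\subsection*{Main results}
Our first theorem classifies the homomorphisms of both rings. It needs no hypothesis on $M$ and no change of embedding.

\begin{mthm}[Substitution Theorem]\label{main}
Let $\varphi$ be a ring homomorphism from $\Ss^\diamond(M)$ into any field $F$. There exist a unique reduced pair $(\alpha,V)$ and a unique embedding $\iota:\kappa(V)\hookrightarrow F$ such that
$$
f(a_\alpha)\in V\quad\text{and}\quad\varphi(f)=\iota(\lambda_V(f(a_\alpha)))\qquad\text{for all }f\in\Ss^\diamond(M).
$$
Moreover:
\begin{itemize}
\item[(i)] Every triple $(\alpha,V,\iota)$ with $(\alpha,V)$ reduced defines a homomorphism of $\Ss^*(M)$. It defines a homomorphism of $\Ss(M)$ if and only if $V$ contains an inner ring.
\item[(ii)] A closed semialgebraic subset $Z$ of $M$ belongs to $\alpha$ if and only if $I(Z)\subset\ker\varphi$. In addition, $\iota(\kappa(V))=\qf(\im\varphi)$ and
$$
V=\{f(a_\alpha)/g(a_\alpha):\ f,g\in\Ss^*(M),\ \varphi(g)\neq0\}.
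$$
\end{itemize}
With the definitions of Sections {\rm\ref{s1}} and {\rm\ref{s2}}, the same holds for the continuous definable functions on any set definable in an o-minimal expansion of $R$.
\end{mthm}

In particular, the prime ideals of $\Ss^*(M)$ correspond bijectively to the reduced pairs. We call $(\alpha,V,\iota)$ the \emph{normal form} of $\varphi$.

In the remaining statements $M$ is semialgebraic, $F$ is a real closed extension of $R$, and homomorphisms are $R$-homomorphisms. The \emph{defect} of $\varphi$ is
$$
\delta(\varphi):=\trd_RK_\alpha-\trd_R\kappa(V).
$$
By (ii), it is the least dimension of a closed set $Z$ with $I(Z)\subset\ker\varphi$, minus $\trd_R\qf(\im\varphi)$. The homomorphisms of defect $0$ are the evaluations at points of $M_F$, while that of the Example has defect $2$. The description proposed in \cite{f1} accounts precisely for the defects $0$ and $1$.

\begin{mthm}[Defect at most one]\label{paths}
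For $\varphi:\Ss^\diamond(M)\to F$ the following are equivalent:
\begin{itemize}
\item[(i)] $\delta(\varphi)\leq1$.
\item[(ii)] There is a semialgebraic path $\gamma:(0,1]_F\to M_F$ such that $\varphi(f)=\lim_{t\to0^+}f(\gamma(t))$ for all $f$.
\item[(iii)] There is such a path over some real closed extension of $F$.
\item[(iv)] There are a closed semialgebraic subset $Z$ of $M$ and $f_1,\ldots,f_r\in\Ss^\diamond(M)$ such that $\varphi$ is the only homomorphism $\Ss^\diamond(M)\to F$ that vanishes on $I(Z)$ and maps each $f_i$ to $\varphi(f_i)$.
\end{itemize}
For the ring $\Ss(M)$ they are also equivalent to:
\begin{itemize}
\item[(v)] $\varphi$ has a core factorization (and then one may take $N\subset R^n$).
\end{itemize}
\end{mthm}

Next we determine which normal forms occur. Let $M_{\geq m}$ be the closed subset of $M$ formed by its points of local dimension $\geq m$. An ordered extension of $R$ is \emph{archimedean over $R$} if $R$ is cofinal in it.

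\begin{mthm}[Realization]\label{real}
Let $K$ be a real closed field of finite transcendence degree $m$ over $R$, let $V\neq K$ be a convex subring, and let $\iota:\kappa(V)\hookrightarrow F$ be an $R$-embedding. Up to $R$-isomorphism, $(K,V,\iota)$ occurs in the normal form of a homomorphism
\begin{itemize}
\item[(i)] $\Ss^*(M)\to F$ if and only if $M_{\geq m}$ is not both closed and bounded in $R^n$;
\item[(ii)] $\Ss(M)\to F$ if and only if $M_{\geq m}$ is not locally closed and $\kappa(V)$ is not archimedean over $R$.
\end{itemize}
\end{mthm}

It follows that points over one explicit field suffice for all homomorphisms. Define an integer $e\geq0$ as follows. For $\Ss^*(M)$, it is the least one such that $M_{\geq e+1}$ is closed and bounded. For $\Ss(M)$, it is $0$ if $F$ is archimedean over $R$, and otherwise it is the least one such that $M_{\geq e+2}$ is locally closed.

\begin{mcor}[Substitution of Hahn series]\label{hahn}
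The defects of the homomorphisms $\Ss^\diamond(M)\to F$ are exactly $0,1,\ldots,e$. Let $H:=F((t^\Delta))$, where $\Delta:={\mathbb R}^e$ is ordered lexicographically. For each homomorphism $\varphi:\Ss^\diamond(M)\to F$ there is $x\in M_H$ such that
$$
f(x)=\varphi(f)+(\text{terms of positive exponent})\qquad\text{for all }f\in\Ss^\diamond(M).
$$
No divisible ordered abelian group $\Delta$ of rank $<e$ has this property.
\end{mcor}

Together with Theorem \ref{paths}, this gives the exact range of validity of \cite[Theorem 2]{f1}.

\begin{mcor}\label{range}
All homomorphisms $\Ss(M)\to F$ have a core factorization if and only if $F$ is archimedean over $R$ or $M_{\geq3}$ is locally closed. All homomorphisms $\Ss^*(M)\to F$ are limits along semialgebraic paths if and only if $M_{\geq2}$ is closed and bounded.
\end{mcor}

Section \ref{s1} collects the standard facts that we need. Section \ref{s2} constructs inner rings from ideals of functions; Lemma \ref{key} is the source of the uniqueness. Theorem \ref{main} is proved in Section \ref{s3} and the other results in Section \ref{s4}. No result of \cite{f1} is used in the proofs.

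\section{Preliminaries on definable sets and convex subrings}\label{s1}

Until the end of \S\ref{proofmain} we fix an o-minimal expansion of $R$, with a constant for each element of $R$, and call its theory $T$. \emph{Definable} means definable in this structure, and \emph{extension} means elementary extension. The set $M\subset R^n$ is definable, and $\Ss(M)$, $\Ss^*(M)$, $I(Z)$ consist of continuous definable functions. In the semialgebraic case the extensions are the real closed fields containing $R$.

\subsection{Definable functions}
We use cell decomposition, the inequality $\dim(\cl(Y)\setminus Y)<\dim(Y)$, and Tietze's theorem: \emph{a continuous definable function on a closed definable subset of a definable set extends to a continuous definable function on the whole set}. See \cite[Chapters 3, 4 and 8]{d}, and \cite{dk} for the semialgebraic case.

We write $Z(f)$ for the zero set of $f$, and $d_Y:=\min\{1,\dist(\cdot,Y)\}$, with $d_\varnothing:=1$. The ring $\Ss(M)$ is the localization of $\Ss^*(M)$ at the functions $1/(1+|f|)$, where $f\in\Ss(M)$. For a continuous definable $\theta:R\to R$ we put $\theta^*(s):=\max_{|u|\leq|s|}|\theta(u)|$, which is again continuous and definable.

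If $Y,Z$ are closed definable subsets of $M$, then
\begin{equation}\label{sum}
I(Y\cap Z)=I(Y)+I(Z).
\end{equation}
Indeed, $f\in I(Y\cap Z)$ is the sum of $fd_Y/(d_Y+d_Z)$ and $fd_Z/(d_Y+d_Z)$, both extended by zero to $Y\cap Z$.

\subsection{Ultrafilters}\label{ultra}
Let $\widetilde M$ be the set of ultrafilters of definable subsets of $M$. For $\alpha\in\widetilde M$, the germs along $\alpha$ of the (not necessarily continuous) definable functions $M\to R$ form an extension $K_\alpha$. The germ of the tuple of coordinates is $a_\alpha$, and the germ of $h$ is $h(a_\alpha)$. By cell decomposition, $h$ is continuous on some cell $C\in\alpha$.

Cells are locally closed, so the lattice of closed definable subsets of $M$ generates the boolean algebra of all definable subsets. Hence \emph{each prime filter of this lattice is the trace of a unique $\alpha\in\widetilde M$}.

\subsection{Convex subrings}
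The convex subrings of an extension $L$ form a chain, and $V\subset W$ if and only if $\gtm_W\subset\gtm_V$. Following van den Dries and Lewenberg \cite{dl}, a convex subring $W$ is \emph{$T$-convex} if $\theta(W)\subset W$ for all continuous definable $\theta:R\to R$. In the semialgebraic case such a $\theta$ is bounded by a polynomial, so every convex subring is $T$-convex.

By \cite[\S2]{dl}, \emph{a $T$-convex ring $W$ contains an elementary substructure $k\supset R$ of $L$ with $W=k\oplus\gtm_W$, and the structure that $k$ induces on $\kappa(W)$ does not depend on $k$}. We call $k$ a \emph{coefficient field}. If $f:Y\to R$ is continuous and definable, then
\begin{equation}\label{cont}
x\in Y_L\cap W^n,\ \lambda_W(x)\in Y_{\kappa(W)}\ \Longrightarrow\ f(x)\in W,\ \lambda_W(f(x))=f(\lambda_W(x)).
\end{equation}
To see this, identify $\kappa(W)$ with $k$. For each positive $\veps\in k$, transfer from $k$ to $L$ the inequality $|f-f(\lambda_W(x))|<\veps$, which holds on a neighborhood of $\lambda_W(x)$ in $Y_k$. Applying \eqref{cont} to $d_Y:R^n\to R$, we obtain
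\begin{equation}\label{closed}
x\in Y_L\cap W^n\ \Longrightarrow\ \lambda_W(x)\in\cl(Y)_{\kappa(W)}.
\end{equation}

\section{Construction of inner rings}\label{s2}

Fix $\alpha\in\widetilde M$ and write $K:=K_\alpha$, $a:=a_\alpha$. A convex subring $W$ of $K$ is \emph{inner} if it is $T$-convex, $a\in W^n$ and $\lambda_W(a)\in M_{\kappa(W)}$. Reduced pairs are defined as before. In the semialgebraic case these are the notions of the Introduction.

\begin{lem}\label{crit}
Let $W$ be a $T$-convex subring of $K$ with $a\in W^n$. Assume that whenever $f\in\Ss^*(M)$ and $f(a)\in\gtm_W$, we have $g(a)\in\gtm_W$ for all $g\in I(Z(f))$. Then $W$ is inner.
\end{lem}
\begin{proof}
Put $k:=\kappa(W)$ and $b:=\lambda_W(a)$, and suppose $b\notin M_k$. Choose a definable set $C$ of least dimension with $b\in C_k$. We may assume $C\cap M=\varnothing$. The closed set $D:=\cl(\cl(C)\setminus C)$ has smaller dimension than $C$.

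Let $f:=d_C|_M$ and $g:=d_D|_M$. By \eqref{cont}, $\lambda_W(f(a))=d_C(b)=0$. Since $Z(f)=\cl(C)\cap M\subset D$, the hypothesis gives $d_D(b)=\lambda_W(g(a))=0$. Thus $b\in D_k$, contrary to the choice of $C$.
\end{proof}

\begin{lem}\label{least}
A convex subring $V$ of $K$ contains $f(a)$ for all $f\in\Ss(M)$ if and only if it contains an inner ring.
\end{lem}
\begin{proof}
Let $W$ be the convex hull of the ring $\{f(a):\,f\in\Ss(M)\}$. By \eqref{cont} every inner ring contains $W$, so it suffices to show that $W$ is inner. Clearly $a\in W^n$. The ring $W$ is $T$-convex, because $|c|\leq|f(a)|$ implies $|\theta(c)|\leq(\theta^*\circ f)(a)$.

Let $f\in\Ss^*(M)$ with $f(a)\in\gtm_W$, let $g\in I(Z(f))$, and suppose that $g(a)$ is a unit of $W$. Then $|g(a)|\geq1/h(a)$ for some $h\in\Ss(M)$ with $h\geq1$. The function
$$
u:=|f|+\max\{0,\,1/h-|g|\}
$$
has no zero in $M$, so $1/u(a)\in W$. But $u(a)=|f(a)|\in\gtm_W$, a contradiction. Hence Lemma \ref{crit} applies.
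\end{proof}

\begin{lem}\label{key}
Let $Z\notin\alpha$ be a closed definable subset of $M$ and
$$
J:=\{c\in K:\ |c|\leq|f(a)|\text{ for some }f\in I(Z)\}.
$$
If $1\notin J$, then $J=\gtm_W$ for an inner ring $W\neq K$.
\end{lem}
\begin{proof}
The set $J$ is convex and symmetric. If $\eta:R\to R$ is continuous and definable with $\eta(0)=0$, then $\eta^*\circ f\in I(Z)$ for all $f\in I(Z)$. Therefore
\begin{equation}\label{eta}
\eta(J)\subset J.
\end{equation}
In particular $J\cap R=\{0\}$, and $\sqrt{|c|}\in J$ for $c\in J$. Consequently
$$
W:=\{0\}\cup\{c\in K\setminus\{0\}:\ 1/c\notin J\}
$$
is convex and symmetric, contains $R$, and is closed under squaring. As $|c+c'|$ and $|cc'|$ are at most $\max\{2,|c|,|c'|\}^2$, it is a convex subring. Its maximal ideal is $J$, and $W\neq K$ because $0\neq d_Z(a)\in J$.

\emph{The ring $W$ is $T$-convex.} Let $\theta:R\to R$ be continuous and definable. The function $\rho(s):=1/(1+s+\theta^*(s))$ is a decreasing homeomorphism of $[0,+\infty)$ onto $(0,\rho(0)]$. So there is a continuous definable $\eta:R\to R$ with $\eta(0)=0$ and $\eta(\rho(s))=1/(1+s)$ for $s\geq0$. If $\theta(c)\notin W$, then $\rho(|c|)\in J$. By \eqref{eta} we get $1/(1+|c|)\in J$, that is, $c\notin W$.

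\emph{We have $h(a)\in W$ for all $h\in\Ss(M)$}, and in particular $a\in W^n$. Otherwise $1\leq|h(a)f(a)|$ for some $f\in I(Z)$. Then $\min\{1,|hf|\}\in I(Z)$ takes the value $1$ at $a$, which is impossible.

It remains to check the hypothesis of Lemma \ref{crit}. Let $f\in\Ss^*(M)$ with $f(a)\in J$, and let $g\in I(Z(f))$. Pick $h\in I(Z)$ with $|f(a)|\leq|h(a)|$. The closed set $Y:=\{|f|\leq|h|\}$ belongs to $\alpha$, and $Y\cap Z\subset Z(f)$. By \eqref{sum}, $g=g_1+g_2$ with $g_1\in I(Y)$ and $g_2\in I(Z)$. Thus $g(a)=g_2(a)\in J$.
\end{proof}

\section{The normal form of a homomorphism}\label{s3}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Let first $\varphi:\Ss^*(M)\to F$ be a homomorphism into a field. Step 1 adapts the classical passage from a prime ideal of a ring of continuous functions to the largest $z$-ideal contained in it, cf.\ \cite{m}.

\step{1}{Construction of $\alpha$.} Consider the family of closed definable subsets $Z$ of $M$ with $I(Z)\subset\ker\varphi$. It contains $M$ but not $\varnothing$, and it is a filter by \eqref{sum}. It is prime because $I(Y)I(Z)\subset I(Y\cup Z)$. By \S\ref{ultra} it is the trace of a unique $\alpha\in\widetilde M$. Write $K:=K_\alpha$ and $a:=a_\alpha$.

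If $f(a)=0$, then $Z(f)\in\alpha$, and so $\varphi(f)=0$. Therefore $\varphi$ induces a homomorphism $\overline\varphi$ on the subring $A:=\{f(a):\,f\in\Ss^*(M)\}$ of $K$.

\step{2}{Construction of $V$ and $\iota$.} Let $V\subset K$ be the localization of $A$ at $\ker\overline\varphi$. Then $\overline\varphi$ induces an isomorphism $\iota$ of the residue field of $V$ onto $\qf(\im\varphi)$. We claim: \emph{$V$ is convex in $K$}.

Let $c\in K$ and write $c=h(a)$, where $h$ is continuous and definable on a cell $C\in\alpha$. The set $Z:=M\cap(\cl(C)\setminus C)$ is closed in $M$ and does not belong to $\alpha$. So there is $g\in I(Z)$ with $\varphi(g)\neq0$. Since $C$ is closed in $M\setminus Z$, we may extend $h$ from $C$ to an element of $\Ss(M\setminus Z)$. The function $f:=gh/(1+|h|)$, extended by zero to $Z$, belongs to $\Ss^*(M)$. Hence
$$
\frac{c}{1+|c|}=\frac{f(a)}{g(a)}\in V.
$$
As $c$ is arbitrary, the ring $V$ contains the interval $(-1,1)$ of $K$, and so it is convex. The triple $(\alpha,V,\iota)$ thus represents $\varphi$ and satisfies (ii).

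\step{3}{The pair $(\alpha,V)$ is reduced.} Let $W\supset V$ be inner, $k:=\kappa(W)$ and $b:=\lambda_W(a)\in M_k$. Let $Z$ be a closed definable subset of $M$. If $Z\in\alpha$, then $b\in Z_k$ by \eqref{closed}. Conversely, if $b\in Z_k$, then \eqref{cont} gives $f(a)\in\gtm_W\subset\gtm_V$ for all $f\in I(Z)$. So $I(Z)\subset\ker\varphi$ and $Z\in\alpha$.

By \S\ref{ultra} it follows that $b\in C_k$ for all $C\in\alpha$. Each element of $K$ has the form $h(a)$ with $h$ continuous on some $C\in\alpha$, so it lies in $W$ by \eqref{cont}. Thus $W=K$.

\step{4}{Uniqueness.} Let $(\alpha',V',\iota')$ represent $\varphi$, with $(\alpha',V')$ reduced, and let $Z$ be a closed definable subset of $M$. If $Z\in\alpha'$, then clearly $I(Z)\subset\ker\varphi$. Suppose that $Z\notin\alpha'$ and $I(Z)\subset\ker\varphi$. The set $J$ of Lemma \ref{key}, formed for $\alpha'$, is then contained in $\gtm_{V'}$. That lemma provides an inner ring $W\neq K_{\alpha'}$ with $\gtm_W\subset\gtm_{V'}$, that is, $V'\subset W$. This is impossible, as $(\alpha',V')$ is reduced. Hence $\alpha'$ and $\alpha$ contain the same closed sets, and $\alpha'=\alpha$.

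Now $A\subset V'$ and $A\cap\gtm_{V'}=\ker\overline\varphi$, so $V'$ dominates $V$. As $V$ is a valuation ring of $K$, we get $V'=V$. Finally $\iota'=\iota$, because $\lambda_V(A)$ generates the field $\kappa(V)$.

\step{5}{Assertion {\rm(i)} and the ring $\Ss(M)$.} Every convex subring of $K_\alpha$ contains the values of the bounded functions, so every triple defines a homomorphism $\varphi$ of $\Ss^*(M)$. It extends to the localization $\Ss(M)$ if and only if $\varphi(1/(1+|f|))\neq0$ for all $f\in\Ss(M)$. This means that $f(a_\alpha)\in V$ for all $f\in\Ss(M)$. By Lemma \ref{least}, this holds if and only if $V$ contains an inner ring. The extension is then unique, is given by the same formula, and has image in $\iota(\kappa(V))$. Every homomorphism of $\Ss(M)$ extends its restriction to $\Ss^*(M)$, so the proof is complete.\qed

\subsection{First properties of the normal form}\label{first}
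From now on $M$ is semialgebraic, $F\supset R$ is real closed, and homomorphisms are $R$-homomorphisms. Let $\varphi:\Ss^\diamond(M)\to F$ have normal form $(\alpha,V,\iota)$. By \eqref{cont}, a semialgebraic homeomorphism of $M$ onto another set preserves inner rings, and hence normal forms. So \emph{we may and do assume that $M$ is bounded}.

The core of $\varphi$ is $p=\iota(\lambda_V(a_\alpha))$, and \eqref{cont} gives
\begin{equation}\label{core}
\varphi(g|_M)=g(p)\qquad\text{for all }g\in\Ss(R^n).
\end{equation}
We recover from this two facts proved in \cite[Lemmas 1(i) and 1.1]{f1}.
\begin{itemize}
\item[(a)] \emph{$p\in M_F$ if and only if $V=K_\alpha$, and then $\varphi$ is the evaluation at $p$.} Indeed, $p\in M_F$ means that $V$ is inner.
\item[(b)] \emph{If $\varphi$ is defined on $\Ss(M)$, then $p$ is adjacent to $M$.} Indeed, $p\in\cl(M)_F$ by \eqref{closed}. If $D\subset R^n$ is closed, semialgebraic and disjoint from $M$, then $d_D|_M$ is a unit, so $p\notin D_F$ by \eqref{core}.
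\end{itemize}
Elements with rationally independent values are algebraically independent over a coefficient field. Therefore
\begin{equation}\label{abh}
\dim_{\mathbb Q}\Gamma(V)\leq\delta(\varphi).
\end{equation}
In particular, $\delta(\varphi)=0$ if and only if $V=K_\alpha$. For the same reason, a real closed field of finite transcendence degree over $R$ has only finitely many convex subrings.

\begin{lem}[Minimality]\label{min}
Let $L\supset R$ and $F'\supset F$ be real closed fields, $O$ a convex subring of $L$, and $j:\kappa(O)\hookrightarrow F'$ an $R$-embedding. Assume that there is $x\in M_L$ with $\varphi(f)=j(\lambda_O(f(x)))$ for all $f\in\Ss^*(M)$. Then there is an $R$-embedding $K_\alpha\hookrightarrow L$ under which $V=O\cap K_\alpha$. In particular, $\Gamma(V)$ embeds in $\Gamma(O)$. If $\trd_RL$ is finite, then $\delta(\varphi)\leq\trd_RL-\trd_R\kappa(O)$.
\end{lem}
\begin{proof}
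Among the points $x$ with this property choose one with $\trd_RR(x)$ least. Let $K$ be the real closure of $R(x)$ in $L$, and identify $(K,x)$ with $(K_\beta,a_\beta)$, where $\beta:=\{Y:\,x\in Y_L\}\in\widetilde M$.

Suppose that an inner ring $W\neq K$ contains $O\cap K$. Let $k$ be a coefficient field of $W$, and let $y\in M_k$ be congruent to $x$ modulo $\gtm_W$. By \eqref{cont}, $f(x)-f(y)\in\gtm_W\subset\gtm_O$ for all $f\in\Ss^*(M)$. So $y$ has the same property as $x$, while $\trd_Rk<\trd_RK$. This contradiction shows that $(\beta,O\cap K)$ is reduced. By the uniqueness in Theorem \ref{main}, applied over $F'$, it equals $(\alpha,V)$.

The last assertion follows from $\trd_{\kappa(V)}\kappa(O)\leq\trd_KL$.
\end{proof}

\section{Proofs of Theorems \ref{paths} and \ref{real} and their corollaries}\label{s4}

We use semialgebraic triangulations \cite[9.2.1]{bcr}. Simplices are closed, and $\sigma^0$ is the relative interior of $\sigma$. After triangulating $\cl(M)$ compatibly with $M$, we identify $M$ with the corresponding union of open simplices.

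\subsection{Proof of Theorem \ref{paths}}
The implication (ii)$\Rightarrow$(iii) is trivial. We shall use that, by Tietze's theorem, a homomorphism of $\Ss^\diamond(M)$ that vanishes on $I(Z)$ factors through the surjection $\Ss^\diamond(M)\to\Ss^\diamond(Z)$.

\step{1}{{\rm(iii)}$\Rightarrow${\rm(i)}.} The path $\gamma$ is defined over a real closed field $k$ of finite transcendence degree over $R$. Let $L$ be the field of germs at $0^+$ of semialgebraic functions over $k$, which is a real closure of $k(t)$. The bounded germs form a convex subring $O$, whose residue map is the limit $O\to k$. Lemma \ref{min}, applied to the germ of $\gamma$, gives $\delta(\varphi)\leq1$.

\step{2}{{\rm(iv)}$\Rightarrow${\rm(ii)}.} We use curve selection in a graph, as in \cite[Lemma 4.1]{fg2}. We may assume that $f_1,\ldots,f_n$ are the coordinate functions. Let $G:=(f_1,\ldots,f_r)(Z)$. As $Z\in\alpha$, the point $(\varphi(f_1),\ldots,\varphi(f_r))$ lies in $\cl(G)_F$ by \eqref{closed}. The curve selection lemma \cite[2.5.5]{bcr} yields a semialgebraic path $\gamma:(0,1]_F\to Z_F$ with $f_i(\gamma(t))\to\varphi(f_i)$ for all $i$. In particular, $\gamma(t)$ tends to the core $p$ of $\varphi$.

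Every $f\in\Ss^\diamond(M)$ is bounded on $M_F$ near $p$. This is clear for $\Ss^*(M)$. For $\Ss(M)$, the points of $R^n$ near which $f$ is bounded form an open semialgebraic set $U\supset M$, and $p\in U_F$ by \S\ref{first}(b). Hence $f\mapsto\lim_{t\to0^+}f(\gamma(t))$ is a homomorphism $\Ss^\diamond(M)\to F$. It vanishes on $I(Z)$ and agrees with $\varphi$ at each $f_i$, so it equals $\varphi$.

\step{3}{{\rm(v)}$\Rightarrow${\rm(iv)}.} Take $Z:=h(N)$, and let the $f_i$ be extensions to $M$ of the coordinates of $h^{-1}$. The uniqueness of $\psi_p$ gives (iv).

\medskip
It remains to deduce (iv) and (v) from (i). We use the following observation.

\smallskip
$(*)$ \emph{Let $Q$ be a facet of a convex polytope $P$, and let $N$ be semialgebraic with $P\setminus Q\subset N\subset P$ and $Q\setminus N$ dense in $Q$. Then $N$ is appropriately embedded.}

\smallskip\noindent
Indeed, for $q\in Q$ the germ $N_q$ contains a dense convex germ, and $(P\setminus N)_q$ has dimension $\dim(P)-1$. The sets $N$ constructed below lie in simplices of dimension $\leq\dim(M)$, so they can be placed affinely in the original space $R^n$.

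\step{4}{The case $\delta(\varphi)=0$.} By \S\ref{first}(a), $\varphi$ is the evaluation at its core $p\in M_F$, and no other homomorphism has this core. This gives (iv). For (v) it suffices to find a closed semialgebraic subset of $M$ whose extension contains $p$ and which is semialgebraically homeomorphic to an appropriately embedded set.

Triangulate and pass to the barycentric subdivision. Then $p\in\sigma^0_F$ for a simplex $\sigma$ with $\sigma^0\subset M$. Its vertices $v_0,\ldots,v_m$ can be ordered so that a point with barycentric coordinates $(\mu_0,\ldots,\mu_m)$ lies in $M$ if and only if $v_i\in M$, where $i$ is the last index with $\mu_i>0$. If $\sigma\subset M$, take $N:=\sigma$.

Otherwise let $j<m$ be the last index with $v_j\notin M$, and put $s:=\mu_{j+1}+\cdots+\mu_m$. The points of $\sigma$ with $s>0$ lie in $M$, and the points of $\sigma\cap M$ with $s=0$ satisfy $\mu_j=0$. Keep the latter fixed. On the former, multiply $\mu_{j+1},\ldots,\mu_m$ by $(s+\mu_j)/s$ and then divide all coordinates by $1+\mu_j$. This defines a bijection of $\sigma\cap M$ onto
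$$
N:=(\sigma\cap\{s>\mu_j\})\cup(\sigma\cap M\cap\{s=0\}),
$$
whose inverse is obtained with $(s-\mu_j)/s$ and $1-\mu_j$ instead. Both maps move points by at most a constant times $\mu_j$, so they are continuous also where $s=0$. Now apply $(*)$ with $P:=\sigma\cap\{s\geq\mu_j\}$ and $Q:=\sigma\cap\{s=\mu_j\}$.

\step{5}{The case $\delta(\varphi)=1$: reduction to a simplex.} Put $d:=\trd_R\kappa(V)$. Then $\trd_RK_\alpha=d+1$, so $\alpha$ contains a set $C$ of dimension $d+1$ and none of smaller dimension. By Theorem \ref{main}(ii), there are $d$ bounded functions whose images under $\varphi$ are algebraically independent over $R$. Replacing $M$ by their graph, we may assume that the core $p$ satisfies $\trd_RR(p)=d$. Triangulate $\cl(M)$ compatibly with $M$ and $C$. By \eqref{cont}, this replaces $p$ by its image under a semialgebraic bijection, which preserves its transcendence degree.

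There is a simplex $\sigma$ of dimension $d+1$ with $\sigma^0\in\alpha$. By \eqref{closed} and \S\ref{first}(a), $p\in\sigma_F\setminus M_F$. As $\trd_RR(p)=d$, we have $p\in\tau^0_F$ for a facet $\tau$ of $\sigma$, and $\tau^0\cap M=\varnothing$.

As in \cite[\S4.1]{f1}, let $P$ be the convex hull of $\tau$ and the barycenter of $\sigma$. The set $\cl(\sigma\setminus P)$ does not meet $\tau^0$, so $a_\alpha\in P_{K_\alpha}$ by \eqref{closed}. Thus $N:=P\cap M$ belongs to $\alpha$, and $\varphi$ factors through $\Ss^\diamond(N)$. Moreover
$$
P\setminus\tau\subset N\subset P\setminus\tau^0.
$$
By $(*)$, $N$ is appropriately embedded, and $\dim(N_{F,p})=d+1$. For the ring $\Ss(M)$, the point $p$ is adjacent to $N$ by \S\ref{first}(b). So both (iv) and (v) follow from the next step.

\step{6}{There is only one homomorphism $\psi:\Ss^\diamond(N)\to F$ with core $p$.} Choose affine coordinates with $P\subset R^d\times[0,+\infty)$ and $\tau\subset R^d\times\{0\}$, and write $p=(p',0)$. Let $(\beta,W,j)$ be the normal form of $\psi$ and write $a_\beta=(b,s)$, where $s$ is the last coordinate.

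The coordinates of $j(\lambda_W(b))=p'$ are algebraically independent over $R$. Hence so are those of $b$, and $R(b)\subset W$. Since $W$ is integrally closed, it contains the real closure $k$ of $R(b)$ in $K_\beta$. We have $s\in\gtm_W$ and $s\geq0$. If $s$ were $0$, then $a_\beta$ would lie in the extension of $\tau^0$, which does not meet $N$. Thus $s$ is a positive infinitesimal over $k$. Consequently, a formula with parameters in $k$ holds at $s$ if and only if it holds at all small $t>0$ in $k$.

Let $f\in\Ss^*(N)$ and $\ell:=\lim_{t\to0^+}f(b,t)\in k$. By Puiseux expansion, there is an integer $\nu\geq1$ with $|f(b,t)-\ell|^\nu\leq t$ for small $t>0$. Hence $|f(a_\beta)-\ell|^\nu\leq s$, and $f(a_\beta)-\ell\in\gtm_W$. Transfer along the embedding $j\circ\lambda_W|_k$ gives
$$
\psi(f)=j(\lambda_W(\ell))=\lim_{t\to0^+}f(p',t).
$$
So $p$ determines $\psi$ on $\Ss^*(N)$, and therefore on $\Ss^\diamond(N)$.\qed

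\subsection{Proof of Theorem \ref{real}}
Put $N:=M_{\geq m}$ and $D:=\cl(N)\setminus N$. As $N$ is closed in $M$, we have $D\cap M=\varnothing$. Recall that $M$ is bounded. So $N$ is closed and bounded if and only if $D=\varnothing$, and it is locally closed if and only if $D$ is closed.

\step{1}{Necessity.} Let $\varphi$ have normal form $(\alpha,V,\iota)$ with $K_\alpha=K\neq V$, and let $p$ be its core. Every cell in $\alpha$ has dimension $\geq m$, so $N\in\alpha$. By \eqref{closed} and \S\ref{first}(a), $p\in D_F$. In particular $D\neq\varnothing$.

Assume that $\varphi$ is defined on $\Ss(M)$. Then $D$ is not closed, by \S\ref{first}(b). Moreover, $V$ contains an inner ring $W$, and $W\neq V$ because $(\alpha,V)$ is reduced. Hence $W/\gtm_V$ is a proper convex subring of $\kappa(V)$ containing $R$, so $\kappa(V)$ is not archimedean over $R$.

\step{2}{Sufficiency: choice of a transcendence basis.} In case (i) put $k:=R$. In case (ii) choose $\veps\in V$ whose residue is a positive infinitesimal over $R$, and let $k$ be the real closure of $R(\veps)$ in $K$. Then $\veps$ is a positive infinitesimal over $R$ too. In both cases $k\subset V$. Put $r:=\trd_kK$, so that $r=m$ in case (i) and $r=m-1$ in case (ii).

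Let $V_1\supset V$ be the largest proper convex subring of $K$, and pick $s_1>0$ in $\gtm_{V_1}$. It does not lie in $k$, so it is part of a transcendence basis $s_1,u_2,\ldots,u_r$ of $K$ over $k$. Setting $s_i:=s_1/(1+u_i^2)$ for $i\geq2$, we obtain a transcendence basis $s_1,\ldots,s_r$ of positive elements that \emph{belong to $\gtm_W$ for every convex subring $W\neq K$}.

\step{3}{Sufficiency: construction of the point.} Triangulate. Then $\cl(N)$ is the union of the simplices $\sigma$ with $\sigma^0\subset M$ and $\dim(\sigma)\geq m$, and $D$ is a union of open simplices.

In case (i), choose such a simplex $\sigma$ and a point $x_0\in\sigma\cap D$, and put $p:=x_0$. Choose $v_1,\ldots,v_r\in\sigma^0$ such that the vectors $v_i-x_0$ are linearly independent.

In case (ii), the set $D$ is not closed. So there are such a simplex $\sigma$, a face $\tau$ of $\sigma$ with $\tau^0\subset D$, and a point $x_0\in\tau\cap M$. Pick $v_0\in\tau^0$ and put $p:=x_0+\veps(v_0-x_0)\in\tau^0_k$. Choose $v_1,\ldots,v_r\in\sigma^0$ such that $v_0-x_0,\ldots,v_r-x_0$ are linearly independent.

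In both cases $p\in D_k$. Define
$$
a:=p+\sum_{i=1}^rs_i(v_i-x_0).
$$
This is a convex combination of $x_0$ and the $v_i$ with positive weights, so $a\in\sigma^0_K\subset M_K$. By linear independence, $K$ is the real closure of $R(a)$. We may therefore identify $(K,a)$ with $(K_\alpha,a_\alpha)$ for some $\alpha\in\widetilde M$.

Let $W$ be a convex subring with $V\subset W\neq K$. Then $\lambda_W$ restricts to an $R$-embedding of $k$, and $\lambda_W(a)=\lambda_W(p)\in D_{\kappa(W)}$. So $W$ is not inner, and $(\alpha,V)$ is reduced. In case (ii), the convex hull $B$ of $R$ in $K$ satisfies $\lambda_B(a)=x_0\in M$, so it is an inner ring contained in $V$. We conclude by Theorem \ref{main}(i).\qed

\subsection{Proof of Corollaries \ref{hahn} and \ref{range}}
Evaluations have defect $0$. Let $\delta(\varphi)\geq1$ and $m:=\trd_RK_\alpha$. For $\Ss^*(M)$, Theorem \ref{real} gives $m\leq e$. For $\Ss(M)$, it shows that $F$ is not archimedean over $R$, that $m\leq e+1$, and that $\trd_R\kappa(V)\geq1$. In both cases $\delta(\varphi)\leq e$.

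Conversely, let $1\leq r\leq e$. Put $k:=R$ for $\Ss^*(M)$. For $\Ss(M)$, let $k\subset F$ be the real closure of $R(\veps)$, where $\veps\in F$ is a positive infinitesimal over $R$. Let $K$ be the real closure of $k(t_1,\ldots,t_r)$, each $t_i$ being a positive infinitesimal over $k(t_1,\ldots,t_{i-1})$, and let $V$ be the convex hull of $k$. Theorem \ref{real} provides a homomorphism of defect $r$ whose value group is the lexicographic product ${\mathbb Q}^r$. For $r=e$, Lemma \ref{min} shows that it cannot be represented over $F((t^\Delta))$ if $\Delta$ has rank $<e$.

For the representation over $H$ we use two classical results. By Hahn's theorem \cite[Chapter IV]{fu}, \emph{an ordered abelian group of rank $\leq e$ embeds in the lexicographic product ${\mathbb R}^e$}. By Kaplansky's theorem \cite{k}, \emph{a real closed field with a convex subring $V$ and a coefficient field $k_0$ has a valuation preserving $k_0$-embedding into $k_0((t^{\Gamma(V)}))$}.

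Let $(\alpha,V,\iota)$ be the normal form of $\varphi$. By \eqref{abh}, $\Gamma(V)$ has rank $\leq e$. The two theorems and the embedding $\iota\circ\lambda_V|_{k_0}$ give an $R$-embedding $K_\alpha\hookrightarrow H$. It sends each $c\in V$ to $\iota(\lambda_V(c))$ plus terms of positive exponent. The image $x$ of $a_\alpha$ is as required.

Finally, by Theorem \ref{paths}, each assertion of Corollary \ref{range} spells out the condition $e\leq1$ for the corresponding ring.\qed

\begin{remark}
When $e\geq2$, iterated limits like that of the Example do not exhaust the homomorphisms either. An $r$-fold iterated limit along a semialgebraic map $(0,1)_F^r\to M_F$ is an evaluation at a point over a real closure of $F(t_1,\ldots,t_r)$ followed by a residue map. By Lemma \ref{min}, its value group embeds in the lexicographic product ${\mathbb Q}^r$. On the other hand, apply Theorem \ref{real} to the real closure of $k(t,t^{\sqrt2})$ in $k((t^{\mathbb R}))$, with $k$ as above. We obtain a homomorphism with value group ${\mathbb Q}+{\mathbb Q}\sqrt2\subset{\mathbb R}$, which admits no such embedding.
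\end{remark}

\end{document}
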